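\documentclass{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\upshape{(\roman*)},ref=\roman*}
\setlist[enumerate,2]{label=\upshape{(\alph*)},ref=\alph*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Kosc}{K_{\mathrm{osc}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

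\begin{document}

\title[Stable circles of scale-critical curve diffusion flows]{The complete classification of stable circles for scale-critical curve diffusion flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Curve diffusion flow, geometric flow, nonlinear stability, slow convergence, bifurcation}
\subjclass[2020]{53E40, 35B35, 35B40, 35B32, 35K55}

\begin{abstract}
We decide, for every $c\in\R$ and every $\omega\geq1$, whether the $\omega$-fold circle is stable under the flow of planar curves with normal velocity $-(k_{ss}+ck^3)$. This includes all the threshold parameters left open by Miura and Wheeler. The embedded circle is unstable at its threshold $c=\frac32$. Every multiply covered circle is stable at its upper threshold, and it is stable at its lower threshold exactly when $\omega$ lies in an explicit set of density one half. Stability is proved for perturbations that are small only in $C^1$, and instability is proved in the sense of Lyapunov. At the stable thresholds we find the exact, logarithmic, rate of convergence. We also determine all parameters for which the curvature oscillation is monotone near a circle.
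\end{abstract}

\maketitle

\section{Introduction}

The behaviour of a geometric flow near a self-similar solution is usually governed by the spectrum of a linear operator. In a family of flows, however, there are parameters at which an eigenvalue crosses zero, and there the nonlinear terms decide. In this paper we resolve all such cases for circles under the \emph{critical curve diffusion flow}
\begin{equation}\label{CCDF}\tag{CCDF}
\partial_\tau\Gamma=-(k_{ss}+ck^3)N,\qquad \Gamma(\cdot,0)=\Gamma_0,
\end{equation}
introduced by Miura and Wheeler \cite{MW26}. Here $c\in\R$, the initial datum $\Gamma_0$ is a smooth closed immersed planar curve, and $s$, $k$, $N$ denote the arclength, the curvature and the inward unit normal. We write $[0,T)$ for the maximal interval of existence, $\omega\geq1$ for the turning number, and $\gamma_\omega$ for the $\omega$-fold unit circle centred at the origin.

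Three members of the family were studied earlier. The stability of the embedded circle is known for the curve diffusion flow ($c=0$) \cite{EG97,EMS98,W13} and for the Chen flow ($c=-1$) \cite{CWW23}, and that of all $\omega$-circles for the free elastic flow ($c=\frac12$) \cite{MW25,AW25}. For general $c$, let
\begin{equation}\label{eq:thresholds}
g(X):=\frac{X(X-1)}{3X-4},\qquad
c_\omega^-:=\max_{1\leq n<\omega}g\Big(\frac{n^2}{\omega^2}\Big),\qquad
c_\omega^+:=\min_{n>2\omega/\sqrt3}g\Big(\frac{n^2}{\omega^2}\Big),
\end{equation}
where $n$ runs over integers and $c_1^-:=-\infty$. We call the finite values $c_\omega^\pm$ the \emph{thresholds}. One has $c_1^+=\frac32$, and $0<c_\omega^-<\frac19<1<c_\omega^+$ for $\omega\geq2$. Miura and Wheeler measure the distance from a circle by
\[
\Kosc:=L\int(k-\bar k)^2\,ds,\qquad \bar k:=\frac{2\pi\omega}{L},
\]
where $L$ is the length. For $c_\omega^-<c<c_\omega^+$ they prove that if $\Kosc$ is initially small, then it decreases to zero and the rescaled solution converges to $\gamma_\omega$ modulo time-dependent translations \cite[Theorem 1.3]{MW26}. For $c\notin[c_\omega^-,c_\omega^+]$ they find curves near $\gamma_\omega$ for which $\Kosc$ increases for a short time \cite[Theorem 1.5]{MW26}. The thresholds themselves, in particular $c=\frac32$ for the embedded circle, are left open there.

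\subsection{Classification of stable circles}

We use a weaker distance from a circle, namely
\[
\Theta:=\max_{s_1,s_2}\Big|\int_{s_1}^{s_2}(k-\bar k)\,ds\Big|\leq\frac12\sqrt{\Kosc}.
\]
This scale-invariant quantity compares the tangential angle with that of a circle, so its smallness amounts to $C^1$-closeness. It gives no control of the curvature: the closed curves with $k=1+\sqrt m\cos ms$ satisfy $\Theta\to0$ and $\Kosc\to\infty$ as the integer $m$ tends to infinity. Define
\begin{align*}
\cA&:=\{\omega\geq3:\ 3n^2<2\omega^2\leq3n^2+3n+2\ \text{ for some integer }n\geq1\}\\
&\phantom{:}=\{3,4,5,8,9,10,14,15,16,19,20,\dots\},
\end{align*}
and
\[
I_\omega:=
\begin{cases}
(-\infty,\frac32) & \text{if }\omega=1,\\
[c_\omega^-,c_\omega^+] & \text{if }\omega\in\cA,\\
(c_\omega^-,c_\omega^+] & \text{otherwise}.
\end{cases}
\]
Our main result is the following dichotomy, which has no exceptional case.

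\begin{thm}\label{thm:main}
Let $c\in\R$ and let $\omega\geq1$ be an integer.
\begin{enumerate}
\item\label{it:stable} If $c\in I_\omega$, then the $\omega$-circle is asymptotically stable. More precisely, there are $\varepsilon,C>0$ depending only on $c,\omega$ such that every solution of \eqref{CCDF} with turning number $\omega$ and $\Theta(\Gamma_0)\leq\varepsilon$ satisfies
\[
\Theta(\Gamma(\cdot,\tau))\leq C\,\Theta(\Gamma_0)\qquad\text{for all }\tau\in[0,T).
\]
Moreover, there is a fixed point $p_\infty\in\R^2$ such that, after reparametrisation, $(\Gamma(\cdot,\tau)-p_\infty)/R(\tau)\to\gamma_\omega$ smoothly as $\tau\to T$, where
\begin{enumerate}
\item for $c>0$, $T=\infty$, $R(\tau)=(4c\tau)^{1/4}$, and $p_\infty$ is arbitrary;
\item for $c=0$, $T=\infty$ and $R$ is a positive constant;
\item for $c<0$, $T<\infty$ and $R(\tau)=(4|c|(T-\tau))^{1/4}$.
\end{enumerate}
\item\label{it:unstable} If $c\notin I_\omega$, then the $\omega$-circle is unstable in the sense of Lyapunov. More precisely, there are $\delta>0$, solutions $\Gamma_j$ of \eqref{CCDF} and times $\tau_j$ such that $\Gamma_j(\cdot,0)\to\gamma_\omega$ smoothly, while $\Theta(\Gamma_j(\cdot,\tau_j))\geq\delta$ for all $j$.
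\end{enumerate}
\end{thm}

\begin{cor}
The embedded circle is stable if and only if $c<\frac32$. In particular, it is unstable for $c=\frac32$.
\end{cor}

\begin{rem}
For $c_\omega^-<c<c_\omega^+$, what is new is the weaker smallness hypothesis and the fixed centre; a fixed centre was obtained for $c=\frac12$ in \cite{AW25}. For $c\notin[c_\omega^-,c_\omega^+]$, part \eqref{it:unstable} replaces a short-time increase of $\Kosc$ by a definite departure from the family of circles.
\end{rem}

\begin{rem}
With $n=\lfloor\sqrt{2/3}\,\omega\rfloor$, the condition defining $\cA$ reads $\frac23\omega^2\leq(n+\frac12)^2+\frac5{12}$. This says that the fractional part of $\sqrt{2/3}\,\omega$ is at most a number of the form $\frac12+O(\omega^{-1})$. By equidistribution, $\cA$ has natural density $\frac12$.
\end{rem}

\subsection{Dynamics at the thresholds}

At each threshold $c$ there is exactly one integer $n\geq1$ with $g(n^2/\omega^2)=c$ (Lemma \ref{lem:simple}). Put $X:=n^2/\omega^2$. The amplitude $a$ of the $n$-th Fourier mode obeys $\dot a\approx\ell a^3$ along the rescaled flow, where
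\begin{equation}\label{eq:ell}
\ell:=\frac{X(3X-2)(15X^3-61X^2+68X-16)}{12(3X-4)(3X^2-5X+1)}.
\end{equation}
The threshold belongs to $I_\omega$ exactly when $\ell<0$, and the set $\cA$ comes from the factor $3X-2$. The coefficient $\ell$ also determines the rate of convergence.

\begin{thm}\label{thm:rate}
Suppose that $c$ is a threshold and $c\in I_\omega$. Then each solution in Theorem \ref{thm:main}\,\eqref{it:stable} satisfies either
\[
\lim_{\tau\to\infty}\Kosc(\Gamma(\cdot,\tau))\log\tau=\frac{4\pi^2\omega^2c}{|\ell|},
\]
or $\Kosc(\Gamma(\cdot,\tau))=O(\tau^{-\beta})$ for some $\beta>0$. The first alternative holds on a set of initial curves that is open in the smooth topology and has $\gamma_\omega$ in its closure.
\end{thm}

In \cite{MW26} the words stable and unstable refer to the monotonicity of $\Kosc$ as well. Our last theorem completes that dichotomy too.

\begin{thm}\label{thm:monotone}
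If $c\in I_\omega\setminus\{c_\omega^-\}$, then there is $\varepsilon>0$ such that $\Kosc$ is non-increasing along every solution with turning number $\omega$ and $\Kosc(\Gamma_0)\leq\varepsilon$. For every other $c$, there are curves with turning number $\omega$ and arbitrarily small $\Kosc$ at which $\frac{d}{d\tau}\Kosc>0$.
\end{thm}

Thus, for $\omega\in\cA$ and $c=c_\omega^-$, the circle is asymptotically stable although $\Kosc$ is not monotone near it. A short-time increase of $\Kosc$ therefore does not imply instability.

The proof has three steps. First, a smoothing estimate in the manner of Koch and Lamm \cite{KL12} (see also \cite{GGK24}) shows that a curve with small $\Theta$ becomes locally convex. Next, we pass to the radius of curvature as a function of the normal angle, compute $\ell$, and determine its sign at every threshold. Finally, we construct Lyapunov and Chetaev functions. The cubic coefficient is the usual one of centre manifold theory \cite{Car81}, though no invariant manifold is needed here. The comparison of neutral and stable modes behind Theorem \ref{thm:rate} is in the spirit of \cite{MZ98}; for slow convergence in variational problems see \cite{AS88,CH24}.

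Section \ref{sec:reduction} contains the reduction to locally convex curves, and Section \ref{sec:critical} the analysis of the critical mode. The three theorems are proved in Section \ref{sec:stability}. In Section \ref{sec:discussion} we construct non-circular expanders near each threshold and state some open problems.

\section{Reduction to locally convex curves}\label{sec:reduction}

Let $\T:=\R/2\pi\omega\Z$. We denote by $\av{\cdot}$ the mean value over $\T$ and by $\|\cdot\|_m$ the norm of $H^m(\T)$, normalised so that $\|r\|_0^2=\av{r^2}$. We identify $\R^2$ with $\mathbb C$. Positive constants $C,\delta$ depend only on $c,\omega$ and may vary between occurrences. Set
\[
P(X):=X^2-(3c+1)X+4c=(4-3X)(c-g(X)),\qquad \cP:=P(-\partial^2).
\]
By \cite[Proposition 3.14]{MW26}, the numbers $P(n^2/\omega^2)$ with $n\geq1$, $n\neq\omega$ are all positive if and only if $c_\omega^-<c<c_\omega^+$, and one of them is negative if and only if $c\notin[c_\omega^-,c_\omega^+]$.

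\subsection{The length-normalised flow}

Let $F:=k_{ss}+ck^3$. Given a solution $\Gamma$ of \eqref{CCDF}, put $\sigma:=L(\Gamma)/2\pi\omega$, $\gamma:=\Gamma/\sigma$ and $dt:=\sigma^{-4}d\tau$. Then $\gamma$ has length $2\pi\omega$, and \cite[Lemma 3.1]{MW26}
\begin{equation}\label{eq:normalised}
\partial_t\gamma=-FN+\lambda\gamma,\qquad \lambda=-\frac1{2\pi\omega}\int kF\,ds,\qquad \frac{d\sigma}{dt}=-\lambda\sigma.
\end{equation}
Conversely, the last equation recovers $\Gamma$ from $\gamma$. Regard $f:=k-1$ as a function of $s\in\T$, and let $E:=\av{f^2}=\Kosc/(2\pi\omega)^2$. We use two further results of Miura and Wheeler. The first rests on the interpolation method of \cite{DKS02}.

\begin{prop}[{\cite[Proposition 3.3 and Lemma 3.5]{MW26}}]\label{prop:continuation}
If $E$ is bounded on the maximal interval of existence of \eqref{eq:normalised}, then this interval is $[0,\infty)$, and $\int(\partial_s^mk)^2\,ds$ is bounded in time for every $m\geq0$.
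\end{prop}

\begin{prop}[{\cite[Proposition 3.6]{MW26}}]\label{prop:E}
Along \eqref{eq:normalised} one has $E'=-2\av{f\cP f}+R_3+R_4+R_5$, where
\begin{align*}
R_3&=-(6c+3)\av{f^2f_{ss}}-16c\av{f^3},\\
R_4&=-(2c+1)\av{f^3f_{ss}}-14c\av{f^4}-E\av{f_s^2}+6cE^2,\\
R_5&=-6c\av{f^5}-c\av{f^6}+cE\av{4f^3+f^4}.
\end{align*}
If $E$ is small, then $|R_3+R_4+R_5|\leq C\sqrt E\,(\av{f_{ss}^2}+E)$.
\end{prop}

By interpolation, there is therefore $C_*=C_*(c,\omega)$ such that
\begin{equation}\label{eq:rough}
E'+\av{f_{ss}^2}\leq C_*E\qquad\text{whenever }E\leq\delta.
\end{equation}

\subsection{Smoothing from $C^1$}

\begin{lem}\label{lem:smoothing}
Let $\gamma$ solve \eqref{eq:normalised}, and suppose that $\Theta_0:=\Theta(\gamma(\cdot,0))$ is sufficiently small, depending on $c,\omega$. Then $\gamma$ exists up to a time $t_1$ such that
\[
\Theta(\gamma(\cdot,t))\leq C\Theta_0\quad\text{for }t\in[0,t_1],\qquad \|f(\cdot,t_1)\|_2\leq C\Theta_0.
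\]
\end{lem}

\begin{proof}
Let $\Gamma$ solve \eqref{CCDF} with $\Gamma_0=\gamma(\cdot,0)$. After a rigid motion, the tangential angle of $\Gamma_0$ is within $\Theta_0$ of $s+\frac\pi2$, and $\|\Gamma_0-e^{is}\|_{C^1}\leq C\Theta_0$. Hence $\Gamma_0$ is a radial graph $e^{w_0(\phi)+i\phi}$, $\phi\in\T$, with $\|w_0\|_{C^1}\leq C\Theta_0$.

Consider the curves $(1+4c\tau)^{-1/4}\Gamma$ in the time $u:=\int_0^\tau(1+4c\tau')^{-1}d\tau'$. As long as they are radial graphs $e^{w(\phi,u)+i\phi}$, we have, with $'=\partial_\phi$ and $J:=(1+w'^2)^{1/2}$,
\[
w_u=e^{-w}JF-c,\qquad k=e^{-w}J^{-3}(J^2-w''),\qquad \partial_s=e^{-w}J^{-1}\partial_\phi.
\]
The right-hand side of the first equation has the form
\[
-e^{-4w}J^{-4}w''''+(b_0+b_1w'')w'''+\sum_{j=0}^3d_j(w'')^j,
\]
where $b_j,d_j$ are smooth functions of $(w,w')$ and $d_0(0,0)=0$. By the Leibniz rule we may rewrite the equation as
\begin{equation}\label{eq:divform}
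w_u+w''''=G_2''+G_1'+G_0,\qquad G_2:=(1-e^{-4w}J^{-4})w''.
\end{equation}
Here $G_1$ and $G_0$ are polynomials in $w''$ of degree at most two and three, with coefficients smooth in $(w,w')$, and with constant terms $0$ and $d_0$ respectively.

Define
\[
Z(u):=\sup_{0<y\leq u}\big(\|w(y)\|_{C^1}+y^{3/8}\|w(y)\|_{C^{5/2}}\big),\qquad \Xi:=(Z(u)+u^{1/4})Z(u),
\]
and suppose that $u\leq1$ and $Z(u)\leq1$. For $0<y\leq u$, interpolation gives $\|w(y)\|_{C^{3/2}}\leq CZ(u)y^{-1/8}$ and $\|w(y)\|_{C^2}\leq CZ(u)y^{-1/4}$. Therefore
\begin{equation}\label{eq:Gj}
\|G_j(y)\|_{C^0}\leq C\,\Xi\,y^{-(3-j)/4}\quad(j=0,1,2),\qquad \|G_2(y)\|_{C^{1/2}}\leq C\,\Xi\,y^{-3/8}.
\end{equation}
The operator $S(y):=e^{-y\partial^4}$ is convolution on $\R$ with $y^{-1/4}K(y^{-1/4}\cdot)$ for a Schwartz function $K$. Hence, for $0<y\leq1$,
\[
\|\partial^jS(y)G\|_{C^\alpha}\leq Cy^{-(j+\alpha)/4}\|G\|_{C^0},
\]
and $\|S(y)w_0\|_{C^1}+y^{3/8}\|S(y)w_0\|_{C^{5/2}}\leq C\|w_0\|_{C^1}$. In Duhamel's formula for \eqref{eq:divform}, the $C^\alpha$-norm of the term containing $G_j$ is thus at most
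\[
C\,\Xi\int_0^u(u-y)^{-(j+\alpha)/4}y^{-(3-j)/4}\,dy=C\,\Xi\,u^{-(\alpha-1)/4},\qquad\alpha\in\{1,\tfrac52\},
\]
unless $(j,\alpha)=(2,\frac52)$. In that case the same bound holds for the integral over $[0,\frac u2]$. On $[\frac u2,u]$ we use that the derivatives of $K$ have mean zero, so that
\[
\|\partial^4S(y)G\|_{C^0}\leq Cy^{-7/8}\|G\|_{C^{1/2}},\qquad \|\partial^5S(y)G\|_{C^0}\leq Cy^{-9/8}\|G\|_{C^{1/2}}.
\]
To estimate a spatial increment of size $\xi$, apply the first bound for $y<\xi^4$ and the second for $y>\xi^4$. This yields the Schauder estimate
\[
\Big\|\int_{u/2}^u\partial^2S(u-y)G_2(y)\,dy\Big\|_{C^{5/2}}\leq C\sup_{u/2\leq y\leq u}\|G_2(y)\|_{C^{1/2}}\leq C\,\Xi\,u^{-3/8}.
\]
Altogether, for some $C_1\geq1$,
\[
Z(u)\leq C_1\|w_0\|_{C^1}+C_1(Z(u)+u^{1/4})Z(u).
\]
The function $Z$ is continuous and $Z(0+)=\|w_0\|_{C^1}$. Put $u_0:=(4C_1)^{-4}$. If $\|w_0\|_{C^1}<1/(8C_1^2)$, a continuity argument gives $Z(u)\leq2C_1\|w_0\|_{C^1}$ for all $u\leq u_0$ up to which the graph exists. This bound keeps the curves uniformly transversal to the rays, controls their length from above and below, and bounds their curvature away from $u=0$. By Proposition \ref{prop:continuation}, the graph exists up to $u=u_0$.

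The tangential angle of the graph is $\phi+\frac\pi2-\arctan w'$, and $\bar ks=\phi+O(\|w\|_{C^1})$. Hence $\Theta\leq C\Theta_0$ for $u\leq u_0$. At $u=u_0$ we also have $\Kosc\leq L\int(k-1)^2\,ds\leq C\Theta_0^2$.

We now return to \eqref{eq:normalised}. By \eqref{eq:rough} and Proposition \ref{prop:continuation}, the flow exists for one more unit of time. On that interval $\Theta^2\leq CE\leq C\Theta_0^2$ and $\int\av{f_{ss}^2}\,dt\leq C\Theta_0^2$, so it contains a time $t_1$ as required.
\end{proof}

\subsection{Evolution of the radius of curvature}

Parametrise a locally convex curve $\gamma$ of length $2\pi\omega$ by the angle $\vartheta\in\T$ of its outward normal $e^{i\vartheta}$. Its support function $h:=\gamma\cdot e^{i\vartheta}$ and its radius of curvature $\rho:=1/k=:1+r$ are related by $\rho=h_{\vartheta\vartheta}+h$. Thus $r$ belongs to
\[
\cH:=\{r\in L^2(\T;\R):\av{r}=\av{re^{i\vartheta}}=0\}.
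\]
Conversely, each smooth $r\in\cH$ with $r>-1$ defines such a curve, uniquely up to translation. Since $\partial_s=k\partial_\vartheta$, if $\|f\|_2$ is small then the curve is locally convex and $\|r\|_2\leq C\|f\|_2$. Moreover, $\Theta$ is the oscillation of a primitive of $r$. Integrating $\av{r^2}$ by parts, we obtain the second of the relations
\begin{equation}\label{eq:compare}
\Theta\leq C\|r\|_0,\qquad \|r\|_0^2\leq\Theta\|r\|_2,\qquad \Kosc=(2\pi\omega)^2\av{r^2/\rho}.
\end{equation}

Along \eqref{eq:normalised} we have $h_t=F+\lambda h$ and $\lambda=-\av F$. Hence, with $\partial=\partial_\vartheta$,
\begin{equation}\label{eq:r}
r_t=\cG(r):=(\partial^2+1)F-\av F(1+r),\qquad F=\frac1{2\rho}(\partial^2+2c)\rho^{-2}.
\end{equation}
The linear part of $F$ is $-(\partial^2+3c)r$, so $\cG(r)=-\cP r+\cN(r)$ with $\cN(0)=0$ and $D\cN(0)=0$. By Proposition \ref{prop:continuation}, the solution continues to exist, and stays locally convex, as long as $\|r\|_2$ stays small.

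\begin{lem}\label{lem:N}
If $\|r\|_2\leq\delta$, then
\[
\|D\cN(r)\psi\|_0\leq C(\|r\|_2\|\psi\|_4+\|r\|_4\|\psi\|_2),\qquad \|D\cN(r)\psi\|_{-2}\leq C\|r\|_2\|\psi\|_2.
\]
In particular, $\|\cN(r)\|_0\leq C\|r\|_2\|r\|_4$.
\end{lem}

\begin{proof}
The map $r\mapsto F$ is smooth from a small ball of $H^2$ into $L^2$. So $\cN$ is smooth from this ball into $H^{-2}$, which gives the second estimate. It also gives the first estimate for the part of $\cN$ that involves $\av F$. The remaining part is a sum of terms $\Phi(r)\prod_j\partial^{i_j}r$ with $\Phi$ smooth and $\sum_ji_j\leq4$, each vanishing to second order at $r=0$. Every product in the derivative of such a term is estimated by placing a factor of highest order in $L^2$ and using $H^2\subset C^1$. The only exception is a product of two second derivatives, for which we also use $H^4\subset C^2$.
\end{proof}

\section{The critical mode}\label{sec:critical}

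Throughout this section $c$ is a threshold, so that $c>0$.

\subsection{Location of the critical mode}

Since $g'(X)=(3X-2)(X-2)/(3X-4)^2$, the function $g$ increases on $(0,\frac23)$ and $(2,\infty)$, and decreases on $(\frac23,\frac43)$ and $(\frac43,2)$.

\begin{lem}\label{lem:simple}
There is exactly one integer $n\geq1$ with $P(n^2/\omega^2)=0$, and $P(m^2/\omega^2)>0$ for all other integers $m\geq1$. The number $X:=n^2/\omega^2$ satisfies the following.
\begin{enumerate}
\item If $c=c_1^+$, then $X=4$. If $c=c_\omega^+$ and $\omega\geq2$, then $\frac{16}9\leq X\leq\frac94$.
\item If $c=c_2^-$, then $X=\frac14$. If $c=c_\omega^-$ and $\omega\geq3$, then $\frac49\leq X\leq\frac56$, and $X<\frac23$ if and only if $\omega\in\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X_m:=m^2/\omega^2$. For $m\geq1$ and $\nu:=m(m+1)$, a direct computation gives
\begin{equation}\label{eq:Delta}
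\begin{gathered}
g(X_m)-g(X_{m+1})=\frac{(X_m-X_{m+1})\,\Delta_m}{\omega^4(4-3X_m)(4-3X_{m+1})},\\
\Delta_m:=(2\omega^2-2\nu-1)^2-\big((\nu+2)^2-3\big).
\end{gathered}
\end{equation}
As $(\nu+1)^2<(\nu+2)^2-3<(\nu+2)^2$, we have $\Delta_m\neq0$. Moreover, $\Delta_m<0$ if and only if $|2\omega^2-2\nu-1|\leq\nu+1$.

At a threshold, $P(X_m)\geq0$ for all $m\neq\omega$, with equality for some $m$, and $P(X_\omega)=P(1)=c>0$. The quadratic $P$ is negative between its roots. So two indices with $P(X_m)=0$ would be consecutive, which $\Delta_m\neq0$ excludes. This proves the first assertion.

(i) The case $\omega=1$ is clear. For $\omega=3$ we have $g(\frac{16}9)=\frac{28}{27}<g(\frac{25}9)$, so $X=\frac{16}9$. For any other $\omega\geq2$, the number $\lfloor3\omega/2\rfloor/\omega$ lies in $[\frac75,\frac32]$. Its square lies in $[\frac{20}{11},\frac94]=\{Y>\frac43:g(Y)\leq\frac{45}{44}\}$, and hence so does the minimiser $X$.

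(ii) The case $\omega=2$ is clear. For $\omega\geq3$, the number $\lceil2\omega/3\rceil/\omega$ lies in $[\frac23,\frac89]$. Its square lies in $[\frac49,\frac56]=\{0<Y<1:g(Y)\geq\frac5{54}\}$, and hence so does the maximiser $X$. Now let $m:=\lfloor\sqrt{2/3}\,\omega\rfloor$, so that $m+1\leq\omega$ and $n\in\{m,m+1\}$. Then $X<\frac23$ if and only if $g(X_m)>g(X_{m+1})$, that is, $\Delta_m<0$. Since $\nu\leq\omega^2$, this is equivalent to $2\omega^2\leq3\nu+2$, which is the condition $\omega\in\cA$.
\end{proof}

\subsection{The cubic coefficient}

With $n$ and $X$ as in Lemma \ref{lem:simple}, put
\[
x:=\frac n\omega,\quad d:=3X-4,\quad q:=3X^2-5X+1,\quad B(X):=15X^3-61X^2+68X-16.
\]
From $c=X(X-1)/d$ and Lemma \ref{lem:simple} we get
\begin{equation}\label{eq:P4X}
P(4X)=\frac{12Xq}{d}>0.
\end{equation}
For $z\in\mathbb C$ define
\[
U(z):=\re\big(ze^{ix\vartheta}+bz^2e^{2ix\vartheta}\big),\qquad b:=\frac{(4X-1)(15X-22)}{24q}.
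\]
We have $x\neq1$, and $b=0$ when $2x=1$. Hence $U(z)\in\cH$.

\begin{lem}\label{lem:landau}
With $\ell$ given by \eqref{eq:ell} and some $\ell_3\in\R$, we have in $L^2(\T)$
\[
\cG(U(z))=\re\big(\ell|z|^2ze^{ix\vartheta}+\ell_3z^3e^{3ix\vartheta}\big)+O(|z|^4)\qquad(z\to0).
\]
\end{lem}

\begin{proof}
Since $\cG$ commutes with shifts of $\vartheta$, we may take $z=a\in\R$. With $\cM:=\partial^2+2c$, the Taylor expansion of $F$ in \eqref{eq:r} up to third order is
\begin{align*}
F={}&c-\big(\cM r+cr\big)+\big(\tfrac32\cM(r^2)+r\cM r+cr^2\big)\\
&-\big(2\cM(r^3)+\tfrac32r\cM(r^2)+r^2\cM r+cr^3\big)+\cdots.
\end{align*}
Write $\chi_j:=\cos(jx\vartheta)$, so that $\cM\chi_j=(2c-j^2X)\chi_j$. Inserting $r=a\chi_1+ba^2\chi_2$ gives
\begin{align*}
F={}&c+a(X-3c)\chi_1+a^2\Big\{3c-\tfrac12X+\big[(4X-3c)b+3c-\tfrac72X\big]\chi_2\Big\}\\
&+a^3\Big\{\big[(6c-4X)b+\tfrac{15}4(X-2c)\big]\chi_1+\mathrm{const}\cdot\chi_3\Big\}+O(a^4).
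\end{align*}
Consequently,
\[
\cG(r)=-aP(X)\chi_1+a^2\big[(1-4X)(3c-\tfrac72X)-P(4X)b\big]\chi_2+a^3(\tilde\ell\chi_1+\ell_3\chi_3)+O(a^4),
\]
where
\[
\tilde\ell=(1-X)\big[(6c-4X)b+\tfrac{15}4(X-2c)\big]-\big(3c-\tfrac12X\big).
\]
The term of order $a$ vanishes. Substituting $c=X(X-1)/d$, we find
\begin{alignat*}{2}
3c-\tfrac72X&=\frac{X(22-15X)}{2d},&\qquad 6c-4X&=\frac{2X(5-3X)}d,\\
X-2c&=\frac{X(X-2)}d,& 3c-\tfrac12X&=\frac{X(3X-2)}{2d}.
\end{alignat*}
By \eqref{eq:P4X} and the choice of $b$, the term of order $a^2$ vanishes too. Finally,
\begin{align*}
\frac{12dq}{X}\,\tilde\ell&=(X-1)\big[(3X-5)(4X-1)(15X-22)-45(X-2)q\big]-6(3X-2)q\\
&=(3X-2)\big[(X-1)(15X^2-28X+10)-6q\big]=(3X-2)B(X).
\end{align*}
Hence $\tilde\ell=\ell$.
\end{proof}

\begin{prop}\label{prop:sign}
If the threshold $c$ belongs to $I_\omega$, then $\ell<0$. Otherwise $\ell>0$.
\end{prop}

\begin{proof}
By \eqref{eq:P4X}, $\ell$ has the sign of $(3X-2)B(X)$. We compute
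\begin{gather*}
B(\tfrac14)=-\tfrac{165}{64},\qquad B(\tfrac49)=\tfrac{848}{243},\qquad B(1)=6,\\
B(\tfrac{16}9)=-\tfrac{880}{243},\qquad B(\tfrac94)=-\tfrac{61}{64},\qquad B(4)=240.
\end{gather*}
So the three roots of $B$ lie in $(\frac14,\frac49)$, $(1,\frac{16}9)$ and $(\frac94,4)$. It follows that $B>0$ on $[\frac49,1]$ and $B<0$ on $[\frac{16}9,\frac94]$. Now apply Lemma \ref{lem:simple}. At $c_1^+$ we get $\ell=\frac{100}{29}>0$, and at $c_2^-$ we get $\ell=\frac{275}{832}>0$. At $c_\omega^+$ with $\omega\geq2$ we get $\ell<0$. At $c_\omega^-$ with $\omega\geq3$, the sign of $\ell$ is that of $3X-2$. This number is nonzero because $\sqrt{2/3}$ is irrational, and it is negative exactly when $\omega\in\cA$.
\end{proof}

\section{Dynamical stability of circles}\label{sec:stability}

\subsection{Reduced inequalities at a threshold}

Let $c$ be a threshold and let $r\in\cH$ be small in $H^2$. Define
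\[
z:=2\av{re^{-ix\vartheta}},\qquad v:=r-U(z),\qquad A:=|z|^2,\qquad V:=\av{v\cP v}.
\]
The function $v\in\cH$ is orthogonal to $e^{\pm ix\vartheta}$. By Lemma \ref{lem:simple}, $V$ is comparable to $\|v\|_2^2$ and $\|\cP v\|_0$ is comparable to $\|v\|_4$. In particular, $A+V$ is comparable to $\|r\|_2^2$.

\begin{lem}\label{lem:reduced}
Along \eqref{eq:r}, as long as $\|r\|_2$ is sufficiently small,
\begin{align}
|A'-2\ell A^2|&\leq C\big(A^{5/2}+AV^{1/2}+A^{1/2}V\big),\label{eq:A}\\
V'&\leq-\delta_0V+CA^3,\label{eq:V}
\end{align}
where $\delta_0=\delta_0(c,\omega)>0$.
\end{lem}

\begin{proof}
We have $r_t=\cG(U(z))-\cP v+\mathcal E$ with $\mathcal E:=\cN(U(z)+v)-\cN(U(z))$. Put $\eta:=|z|+\|v\|_2\leq C\|r\|_2$. Since $\|U(z)\|_4\leq C|z|$, Lemma \ref{lem:N} gives
\[
\|\mathcal E\|_0\leq C\eta\|v\|_4,\qquad \|\mathcal E\|_{-2}\leq C\eta\|v\|_2.
\]
Testing the equation with $2e^{-ix\vartheta}$ and using Lemma \ref{lem:landau}, we obtain
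\[
z'=\ell|z|^2z+O(|z|^4+\eta\|v\|_2),
\]
which implies \eqref{eq:A}. Next, $\|\cG(U(z))\|_0\leq C|z|^3$ and $\|\partial_tU(z)\|_0\leq C|z'|$, so
\[
\|v_t+\cP v\|_0\leq C(|z|^3+\eta\|v\|_4).
\]
Therefore, for small $\eta$,
\[
V'=2\av{v_t\cP v}\leq-2\|\cP v\|_0^2+C\|\cP v\|_0\big(|z|^3+\eta\|\cP v\|_0\big)\leq-\|\cP v\|_0^2+CA^3.
\]
This gives \eqref{eq:V}.
\end{proof}

By \eqref{eq:A} and Young's inequality, there is $C_0$ such that $|A'-2\ell A^2|\leq\frac12|\ell|A^2+C_0V$ when $\|r\|_2$ is small. Set $M:=(C_0+1)/\delta_0$. Adding a multiple of \eqref{eq:V}, we find for small $\|r\|_2$ that
\begin{alignat}{2}
(A+MV)'&\leq-|\ell|A^2-V&\qquad&\text{if }\ell<0,\label{eq:lyapunov}\\
(A-MV)'&\geq\ell A^2&&\text{if }\ell>0.\label{eq:chetaev}
\end{alignat}

\subsection{Stability and convergence}

\begin{prop}\label{prop:stable}
Let $c\in I_\omega$. If $\|r(0)\|_2$ is sufficiently small, then the solution of \eqref{eq:r} exists for all $t\geq0$, satisfies $\|r(t)\|_2\leq C\|r(0)\|_2$, and converges smoothly to zero. If $c$ is not a threshold, then $\|r(t)\|_2$ decays exponentially.
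\end{prop}

\begin{proof}
If $c$ is not a threshold, then $\cP$ is positive definite on $\cH$. Set $W:=\av{r\cP r}$. By Lemma \ref{lem:N}, for small $\|r\|_2$,
\[
W'=-2\|\cP r\|_0^2+2\av{\cN(r)\cP r}\leq-\|\cP r\|_0^2\leq-\delta W.
\]
If $c$ is a threshold, then $\ell<0$ by Proposition \ref{prop:sign}. Set $W:=A+MV$. Then \eqref{eq:lyapunov} gives $W'\leq-\delta W^2$ for small $\|r\|_2$.

In both cases $W$ is comparable to $\|r\|_2^2$. Hence the smallness is preserved, the solution is global, and $\|r\|_2\to0$. By Proposition \ref{prop:continuation} all derivatives of $k$, and hence of $r$, are bounded. Interpolation then gives smooth convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\eqref{it:stable}]
Apply Lemma \ref{lem:smoothing}, and then Proposition \ref{prop:stable} from the time $t_1$ on. By \eqref{eq:compare}, we have $\Theta\leq C\Theta(\Gamma_0)$ at all times. Moreover, $r\to0$ and $F\to c$ smoothly as $t\to\infty$.

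Let $p:=2\sigma\av{he^{i\vartheta}}$ be the Steiner point of $\Gamma$. The support function of $(\Gamma-p)/\sigma$ is $1+(\partial^2+1)^{-1}r$, with the inverse taken on $\cH$. So this curve converges smoothly to $\gamma_\omega$. Since $(\sigma h)_t=\sigma F$, we have
\[
\frac{d\sigma}{dt}=\av F\sigma=(c+o(1))\sigma,\qquad \frac{dp}{dt}=2\sigma\av{Fe^{i\vartheta}}=o(\sigma),\qquad \frac{d(\sigma^4)}{d\tau}=4\av F\to4c.
\]
If $c>0$, then $\sigma\to\infty$, $T=\infty$, $\sigma^4\sim4c\tau$ and $p=o(\sigma)$. We also note that
\begin{equation}\label{eq:times}
\log\tau\sim4\log\sigma\sim4ct.
\end{equation}
If $c<0$, then $\sigma\to0$ exponentially in $t$. Hence $T=\int_0^\infty\sigma^4\,dt<\infty$ and $\sigma^4\sim4|c|(T-\tau)$, and $p$ has a limit $p_\infty$ with $p-p_\infty=o(\sigma)$. If $c=0$, then $c$ is not a threshold, so $\|F\|_0\leq C\|r\|_2$ decays exponentially. Thus $\log\sigma$ and $p$ converge, and $T=\infty$. In each case the asserted convergence follows.
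\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Here $c>0$ and $\ell<0$. For large $t$, Lemma \ref{lem:reduced} applies and $A+V\to0$. Consider the region $\Omega:=\{A>0,\ V\leq A^{5/2}\}$. In $\Omega$, \eqref{eq:A} gives
\begin{equation}\label{eq:Aslow}
A'=2\ell A^2+O(A^{9/4}),
\end{equation}
so $A$ cannot reach zero in finite time. Where $V=A^{5/2}>0$, we get from \eqref{eq:V} and \eqref{eq:Aslow}
\[
(V-A^{5/2})'\leq-\delta_0A^{5/2}+CA^3<0.
\]
Hence a small solution that enters $\Omega$ stays there. For such a solution \eqref{eq:Aslow} yields $(1/A)'\to2|\ell|$. By \eqref{eq:compare} and \eqref{eq:times},
\[
\Kosc\sim2\pi^2\omega^2A\sim\frac{\pi^2\omega^2}{|\ell|\,t}\sim\frac{4\pi^2\omega^2c}{|\ell|\log\tau}.
\]
For any other solution, $A^{5/2}\leq V$ for all large $t$. Then \eqref{eq:V} gives $V'\leq-\frac12\delta_0V$ for large $t$, so $V$ and $A$ decay exponentially in $t$. By \eqref{eq:times} this is the second alternative.

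Finally, the conditions that $\|r\|_2$ is small and $V<A^{5/2}$ are open, and they hold for $r=U(a)$ with small $a\neq0$.
\end{proof}

\subsection{Instability}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\eqref{it:unstable}]
We construct a radius $\delta_1>0$ and a function $W$, bounded on the ball $\{\|r\|_2\leq\delta_1\}$ of $\cH$, with the following properties in this ball:
\begin{enumerate}[label=\upshape{(\alph*)}]
\item $W'\geq\delta W^2$ along \eqref{eq:r} wherever $W>0$;
\item $W>0$ implies $\|r\|_2\leq C\|r\|_0$;
\item $W(r_a)>0$ for all small $a>0$, where $r_a\to0$ smoothly as $a\to0$.
\end{enumerate}
Suppose this is done. By (a) and (c), the solution starting from $r_a$ cannot stay in the ball for all time. It exists while it is in the ball, so it reaches $\|r\|_2=\delta_1$, and at that time $W>0$. By (b) and \eqref{eq:compare},
\[
\delta_1^2\leq C\|r\|_0^2\leq C\,\Theta\,\delta_1.
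\]
Thus $\Theta\geq\delta_1/C$, independently of $a$, as claimed.

If $c$ is a threshold, then $\ell>0$ by Proposition \ref{prop:sign}. Take $W:=A-MV$ and $r_a:=U(a)$. Property (a) follows from \eqref{eq:chetaev}, since $A\geq W$. If $W>0$, then $\|r\|_2\leq C|z|\leq C\|r\|_0$, which is (b). Also $W(r_a)=a^2$, which is (c).

If $c$ is not a threshold, then $P(m^2/\omega^2)<0$ for some integer $m\geq1$ with $m\neq\omega$. Choose $0<\beta<-P(m^2/\omega^2)$ such that $\cQ:=\cP+\beta$ has trivial kernel. Then $\|r\|_4\leq C\|\cQ r\|_0$. Take $W:=-\av{r\cQ r}$ and $r_a:=a\cos(m\vartheta/\omega)$, so that (c) holds. Since $r_t=-\cQ r+\beta r+\cN(r)$, Lemma \ref{lem:N} gives
\[
W'=2\|\cQ r\|_0^2+2\beta W-2\av{\cN(r)\cQ r}\geq2\beta W
\]
for small $\|r\|_2$. As $W$ is bounded, this implies (a). Finally, $W>0$ implies $\av{r_{\vartheta\vartheta}^2}\leq C\|r\|_1^2$, and (b) follows by interpolation.
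\end{proof}

\subsection{Monotonicity of the curvature oscillation}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
For $c_\omega^-<c<c_\omega^+$ the assertion is part of \cite[Theorem 1.3]{MW26}. For $c\notin I_\omega$, Theorem \ref{thm:main}\,\eqref{it:unstable} provides solutions along which $\Kosc$ passes from an arbitrarily small value to a value of at least $4\delta^2$. So its derivative is positive at arbitrarily small levels. It remains to treat $c=c_\omega^+$ with $\omega\geq2$, and $c=c_\omega^-$ with $\omega\in\cA$. We work in the arclength parameter.

Suppose that $\|f\|_2$ is small. After a shift of $s$, write
\[
f=\alpha\cos xs+\psi,\qquad \psi=\zeta\cos2xs+\tilde\psi,
\]
where $\psi$ has mean zero and is orthogonal to $e^{\pm ixs}$, and $\tilde\psi$ is orthogonal to $\cos2xs$. Up to terms at least quadratic in $\psi$, we have $\av{f^3}=\frac34\alpha^2\zeta$ and $\av{f^2f_{ss}}=-\frac32X\alpha^2\zeta$. Also $|\alpha|^3\|\psi\|_2\leq|\alpha|(\alpha^4+\|\psi\|_2^2)$. Hence Proposition \ref{prop:E} gives
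\begin{equation}\label{eq:quartic}
E'=\kappa_4\alpha^4+\kappa_3\alpha^2\zeta-P(4X)\zeta^2-2\av{\tilde\psi\cP\tilde\psi}+O\big(\|f\|_2(\alpha^4+\|\psi\|_2^2)\big),
\end{equation}
where
\begin{align*}
\kappa_3&=\tfrac32(6c+3)X-12c=\tfrac32X(2X+1),\\
\kappa_4&=\tfrac38(2c+1)X-\tfrac{21}4c-\tfrac14X+\tfrac32c=\frac{X(6X^2-33X+26)}{8d}.
\end{align*}
By Lemma \ref{lem:simple}, $\av{\tilde\psi\cP\tilde\psi}\geq\delta\|\tilde\psi\|_2^2$. The maximum over $\zeta$ of the first three terms in \eqref{eq:quartic} is $\mu\alpha^4$, where, by \eqref{eq:P4X},
\[
\mu:=\kappa_4+\frac{\kappa_3^2}{4P(4X)}=\frac{X}{64dq}\big(252X^4-1212X^3+1923X^2-1184X+256\big).
\]
Equivalently,
\[
\mu=\frac{X\,D(X)}{192dq},\qquad D(X):=16(3X-2)B(X)+(6X^2-19X+16)^2.
\]
Thus $\mu$ has the sign of $D(X)$.

Let $c=c_\omega^+$ with $\omega\geq2$, so that $X\in[\frac{16}9,\frac94]$. On this interval $B$ is convex, hence $B\leq-\frac{61}{64}$. Also $3X-2\geq\frac{10}3$ and $0<6X^2-19X+16\leq\frac{29}8$. So $D(X)<-50+14<0$, and the first three terms in \eqref{eq:quartic} are a negative definite form in $(\alpha^2,\zeta)$. Therefore $E'\leq0$ whenever $\|f\|_2$ is small. Now assume only that $E$ is small. If $\av{f_{ss}^2}\geq C_*E$, then $E'\leq0$ by \eqref{eq:rough}. Otherwise $\|f\|_2\leq C\sqrt E$ is small, and again $E'\leq0$. This proves the monotonicity.

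Let $c=c_\omega^-$ with $\omega\in\cA$, so that $X\in[\frac49,\frac23)$, and put $y:=2-3X>0$. Then $6X^2-19X+16=6+\frac{11}3y+\frac23y^2$. On $[\frac49,\frac23]$ the function $B$ is concave, and $B(\frac23)=B'(\frac23)=\frac{20}3$. Hence $B(X)\leq\frac{20}3-\frac{20}9y$, and
\[
D(X)\geq\big(6+\tfrac{11}3y\big)^2-16y\big(\tfrac{20}3-\tfrac{20}9y\big)=49y^2-\tfrac{188}3y+36>0.
\]
Consider the curve with curvature
\[
k(s)=1+\alpha\cos xs+\frac{\kappa_3\alpha^2}{2P(4X)}\cos2xs,\qquad s\in\T.
\]
It consists of $n$ congruent arcs, each turning by the angle $2\pi\omega/n$. Since $1<\omega/n\leq\frac32$, this angle is not a multiple of $2\pi$, so the curve is closed. Its turning number is $\omega$. By \eqref{eq:quartic}, $E'=\mu\alpha^4+O(|\alpha|^5)>0$ for small $\alpha\neq0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Non-circular expanders}

Andrews and Wheeler \cite{AW26} constructed non-circular homothetic solutions for $c=0$ and $c=\frac12$. Lemma \ref{lem:landau} produces further ones near every threshold.

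\begin{prop}\label{prop:branch}
Let $c_*$ be a threshold, with associated numbers $x$, $X$, $\ell$. For all small $a\neq0$ there is a locally convex curve with turning number $\omega$ and radius of curvature $1+a\cos x\vartheta+O(a^2)$ that expands homothetically under \eqref{CCDF} with
\[
c=c(a)=c_*+\frac{\ell}{4-3X}\,a^2+O(|a|^3).
\]
\end{prop}

\begin{proof}
Write $\cG_c$ for the operator in \eqref{eq:r}, and restrict it to the even $2\pi/x$-periodic functions in $\cH\cap H^4$. At $c=c_*$ its linearisation $-\cP$ is Fredholm of index zero, with kernel spanned by $\cos x\vartheta$. Moreover, $\partial_cP(X)=4-3X\neq0$. The Crandall--Rabinowitz theorem \cite{CR71} gives a smooth branch of zeros $(c(a),r_a)$ with $c(0)=c_*$ and $r_a=U(a)+v_a$, where $v_a=O(a^2)$ in $H^4$ and $v_a$ is orthogonal to $\cos x\vartheta$. By elliptic regularity, $r_a$ is smooth. Since $\cG_c$ is affine in $c$, Lemma \ref{lem:N} gives
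\[
0=\cG_{c_*}(U(a))-\cP v_a+O(|a|\|v_a\|_4)+(c(a)-c_*)\big((3X-4)a\cos x\vartheta+O(a^2)\big).
\]
By Lemma \ref{lem:landau}, the critical component first yields $c(a)-c_*=O(a^2)$, and the other components then yield $v_a=O(|a|^3)$. The critical component now reads $\ell a^3+(c(a)-c_*)(3X-4)a=O(a^4)$, which is the stated expansion.

Finally, $\cG_c(r_a)=0$ means that $(\partial^2+1)(F-\av Fh)=0$. As $\av F>0$, a translation gives $F=\av Fh$. This is the equation of a homothetic expander.
\end{proof}

For $\omega=1$ we have $c(a)=\frac32-\frac{25}{58}a^2+O(|a|^3)$. So for every $c$ slightly below $\frac32$ there is an embedded convex non-circular expander with
\[
\Kosc=\Big(\frac{116\pi^2}{25}+o(1)\Big)\Big(\frac32-c\Big).
\]
In particular, the smallness assumption in Theorem \ref{thm:main}\,\eqref{it:stable} cannot be dropped for these $c$, even for convex curves, and the admissible $\varepsilon$ must tend to zero as $c\nearrow\frac32$.

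\subsection{Open problems}

Theorem \ref{thm:main} settles the local question, but it does not describe the solutions in part \eqref{it:unstable} after they have left a neighbourhood of the circles. At a threshold in $I_\omega$, the expanders of Proposition \ref{prop:branch} lie on the unstable side and are natural candidates for the limit. For $\omega=1$ they lie on the stable side, so the following question, raised in \cite{MW26} for $c>\frac32$, is not a local one.

\begin{prob}
Let $c\geq\frac32$. Do the solutions that leave the embedded circle exist for all time? If so, what is their asymptotic shape?
\end{prob}

\begin{prob}
Determine the largest admissible $\varepsilon$ in Theorem \ref{thm:main}\,\eqref{it:stable}.
\end{prob}

\end{document}
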